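\documentclass[iop]{emulateapj}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{result}{Result}
\begin{document}

\title{How fast can we find low mass black holes without knowing the equation of state?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inspiral of a neutron star with a low mass black hole can be imitated by
that of two neutron stars with a softer equation of state. It has been
proposed that a large catalog of mergers will remove this ambiguity by fixing
the equation of state. We analyze the catalog problem with the tidal
deformability left as an arbitrary non-increasing function of mass. The
degeneracy extends to whole populations: a stiffer equation of state with an
admixture of black holes reproduces the mean tidal signal of a pure neutron
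star population at every mass ratio, and at every post-Newtonian order linear
in the deformability. In the linear-signal model we find the exact optimal
rate at which evidence for black holes accumulates, and a test that attains it
without knowledge of the equation of state or the population. For the
degenerate populations this rate has a finite ceiling, however deep the
catalog. The ceiling is cubic in the tidal amplitude, and we give it
explicitly. For weak tides it also governs the full strain likelihood, with
all source parameters marginalized. The rate never vanishes when the two
masses have a joint density, even if every binary contains a black hole.
Finally, an electromagnetic observable correlated with the binary type lifts
the ceiling, with no need for an emission model.
\end{abstract}

\maketitle

\section{Introduction}

Since GW170817 \citep{gw170817}, tidal effects in gravitational wave (GW)
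signals have been used to measure the equation of state (EOS) of neutron stars
(NSs). Such measurements presume that both objects are NSs.
\citet{yang} examined the alternative that one is a low mass black hole
(LMBH). They showed that, at leading tidal order, a change of EOS makes a
black hole-neutron star (BH-NS) inspiral identical to a NS-NS inspiral with
the same masses. One remedy they suggested was to determine the EOS from many
events. The difficulty is that those events may contain LMBHs too.

Later work has classified individual events using counterparts or EOS
information \citep{hinderer,brown,golomb,khadkikar}, and has studied
populations by simulation. \citet{chen} find BH-NS binaries as outliers,
assuming that NSs share a common radius; their method works best when BHs are
a minority. \citet{fasano} infer the BH-NS fraction for a fixed EOS, and note
that a wrong EOS affects the answer. \citet{muller} find that more than about
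200 events are needed to measure the NS fraction. They take the EOS and the
mass distribution as known, and point out that this is probably optimistic.
Relatedly, \citet{tiwari} search for two distinct mass-deformability relations
within a parametrized EOS family.

In this paper we drop the assumptions of a known EOS, a common radius and a
parametrized family. We obtain a limit on the observing time that applies to
every possible analysis, together with a test that reaches it at high
significance. We then treat uncertain source parameters and electromagnetic
(EM) counterparts.

Several ingredients are borrowed. Testing a GW catalog through the mean and
variance of a parameter is due to \citet{isi19,isi22}. The importance of the
loudest events for tides was found numerically by \citet{lackey}. Our test is
an instance of universal inference \citep{wasserman}, and optimal growth rates
of evidence are studied in general by \citet{ram}. We also use an identity of
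\citet{guo} and standard properties of relative entropy \citep{cover}.

\section{LMBH populations}
\label{sec:model}

LMBHs could be primordial \citep{carr}, or could be NSs that collapsed after
capturing dark matter \citep{bramante}; see \citet{yang} for other channels.
We therefore leave their population arbitrary.

Let the component masses lie in a fixed compact interval. Let $\cE_{\rm all}$
be the set of non-increasing functions $\Lambda(m)$ on this interval with
values between two fixed positive constants. Jumps, as produced by phase
transitions, are allowed. The curves that one regards as viable form a
non-empty subset $\cE\subset\cE_{\rm all}$. It may be a single curve, the
curves permitted by nuclear physics, or all of $\cE_{\rm all}$.

A merger has a distance $r$, labels $z$ in a bounded region (masses,
orientation and so on), and a hidden type $j=(b_1,b_2)$. Here $b_a=1$ if body
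$a$ is a NS and $b_a=0$ if it is a BH. The four types have probabilities
$f_j(z)$. The deformabilities are $\Lambda_a=b_a\Lambda(m_a)$, where
$\Lambda\in\cE_{\rm all}$ is the true curve.

Write the whitened inspiral waveform as $h/r$. Let $g_a$ be
$\partial h/\partial\Lambda_a$ at zero deformability, with its components
along the derivatives in all non-tidal parameters projected out. We assume
the $g_a(z)$ are bounded. In the linear-signal model, the tidal data of an
event are
\begin{align}\label{eq:model}
Y=t+r\,n,\qquad t=\sum_{a=1,2}b_a\Lambda(m_a)\,g_a(z),
\end{align}
where $n$ is a standard normal vector in a plane containing $g_1$ and $g_2$.
Thus $|t|$ is the distance at which the tide has unit signal-to-noise ratio
(SNR). The $g_a$ may include any number of post-Newtonian (PN) orders. At
leading order \citep{flanagan}, $g_a=w_ag$ and $t=\tilde\Lambda g$, with
\begin{align}
\tilde\Lambda=w_1\Lambda_1+w_2\Lambda_2,\quad
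w_1=\frac{16}{13}\frac{(m_1+12m_2)m_1^4}{(m_1+m_2)^5},
\end{align}
and $w_2$ given by exchanging the bodies. The error on $\tilde\Lambda$ is then
$r/|g|$. We treat $z$ and $r$ as known until Section~\ref{sec:strain}.

Mergers form a Poisson process of rate density $\cR$ in Euclidean space
\citep[cf.][]{schutz}, with $(z,j)$ independent of $r$. The catalog contains
all events with $r<r_*$ during a time $T$. Angle brackets denote an average
over $z$.

The null hypothesis is that there are no BHs, so that for some
$\Lambda_0\in\cE$ every event has
\begin{align}
t=t_{\Lambda_0}(z)\equiv\sum_a\Lambda_0(m_a)g_a(z).
\end{align}
It places no restriction on the distribution of $z$, since we do not wish to
identify BHs by their masses.

\section{Degeneracy of tidal effects in a catalog}
\label{sec:deg}

For a single binary, the degeneracy of \citet{yang} is the statement that
$\tilde\Lambda$ is unchanged if body 2 is replaced by a BH and $\Lambda_1$ by
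$\Lambda_1+(w_2/w_1)\Lambda_2$. This mapping depends on the companion, so it
does not assign one EOS to a whole catalog. There is, however, a mapping that
does. Split the signal into its mean over types and a scatter,
\begin{align}
\bar t(z)=\E[t\,|\,z],\qquad X=t-\bar t .
\end{align}

\begin{result}\label{r:map}
Suppose that, given $z$, body $a$ is a BH with a probability $p(m_a)$ that
depends only on its own mass. The two types may be correlated in any way. Then
$\bar t=t_{\Lambda_0}$ for every $z$, where
\begin{align}\label{eq:map}
\Lambda_0(m)=[1-p(m)]\,\Lambda(m).
\end{align}
\end{result}

This follows by averaging Eq.~\eqref{eq:model}. Any two EOSs with
$\Lambda\ge\Lambda_0$ are related in this way, with $p=1-\Lambda_0/\Lambda$.
If $p\le1/2$, the population can be chosen to contain no BH-BH binaries.

Such pairs of EOSs always exist. Divide the pressure and energy density of a
given EOS by $\kappa^2>1$. By the scaling symmetry of the stellar structure
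equations \citep[e.g.,][]{witten}, all masses and radii are multiplied by
$\kappa$, while sound speeds and dimensionless deformabilities are unchanged.
The new EOS is thus causal if the old one was, has a larger maximum mass, and
has $\Lambda(m)=\Lambda_0(m/\kappa)\ge\Lambda_0(m)$ on a branch where
$\Lambda_0$ is non-increasing. For stars of nearly constant radius,
$\Lambda_0\propto m^{-6}$ \citep{zhao}, and $p=1-\kappa^{-6}$. Enlarging a
12 km star by 0.24 km therefore compensates for a BH in 22\% of all binaries.

To see what information remains, we use the relative entropy
$D(P\|Q)=\E_P\ln(dP/dQ)$. For two definite waveforms, $2D$ equals the measure
${\rm SNR}_\Delta^2$ used by \citet{yang}. Let $P$ be the true distribution of
the catalog. Let $Q_{\Lambda_0}$ be the null distribution with the same rate
and the same distribution of $z$. Define the evidence rate
\begin{align}
\gamma=\frac1T\inf_{\Lambda_0\in\cE}D(P\|Q_{\Lambda_0}).
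\end{align}
Section~\ref{sec:gw} shows that $\gamma$ sets the required observing time.

At fixed $z$, let $v=\E|X|^2$, and let $\Delta$ be the largest distance
between two possible values of $X$. Define
\begin{align}\label{eq:K}
V(r)=\E\big|\E[X\,|\,X+rn]\big|^2,\qquad K=\int_0^\infty V(r)\,dr .
\end{align}
$V(r)$ is the part of the scatter that a measurement at distance $r$ can
resolve, and $K$ has the dimensions of a volume.

\begin{result}\label{r:rate}
For every population and every $\cE$,
\begin{align}\label{eq:rate}
\gamma=2\pi\cR\,r_*A+\gamma_c-\xi ,
\end{align}
where
\begin{align}
A&=\inf_{\Lambda_0\in\cE}\big\langle|\bar t-t_{\Lambda_0}|^2\big\rangle,
\qquad \gamma_c=\frac{4\pi}{3}\cR\langle K\rangle,\label{eq:ceiling}\\
\xi&=\frac{4\pi}{3}\cR\int_{r_*}^\infty\!\Big(1-\frac{r_*^3}{r^3}\Big)
\langle V\rangle\,dr\le\frac{\pi\cR\langle\Delta^2v\rangle}{4r_*}.
\label{eq:xi}
\end{align}
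In particular, if Eq.~\eqref{eq:map} holds with $\Lambda_0\in\cE$, then
$\gamma\le\gamma_c$ at every depth, and $\gamma\to\gamma_c$ as
$r_*\to\infty$.
\end{result}

To derive this, let $S(r)$ be the relative entropy of the distribution of
$X+rn$ with respect to that of $rn$. Since
$\E|Y-t_{\Lambda_0}|^2=\E|Y-\bar t|^2+|\bar t-t_{\Lambda_0}|^2$, one event
contributes
\begin{align}\label{eq:split}
D_{\rm event}=\frac{|\bar t-t_{\Lambda_0}|^2}{2r^2}+S(r).
\end{align}
Let $I$ be the mutual information between $X$ and $X+rn$. If $X$ were
revealed, the mean relative entropy with respect to $rn$ would be $v/2r^2$.
The chain rule then gives $v/2r^2=I+S$. The theorem of \citet{guo} states
that, for any random vector of finite variance, $dI/d(r^{-2})$ is half the
minimum mean-square error of estimating $X$. That error is $v-V$, and $I$
vanishes as $r\to\infty$. Hence
\begin{align}\label{eq:S}
S(r)=\int_r^\infty\frac{V(s)}{s^3}\,ds,\qquad
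\int_0^\infty 3r^2S(r)\,dr=K,
\end{align}
where the second formula follows by exchanging the integrals.

The posterior mean of $X$ has length at most $\Delta$ times the total
variation distance between posterior and prior. Pinsker's inequality therefore
gives $V\le\Delta^2I/2\le\Delta^2v/4r^2$. Also $V\le v$. It follows that
\begin{align}\label{eq:Sbound}
S(r)\le\min\Big(\frac{v}{2r^2},\frac{\Delta^2v}{16r^4}\Big),\qquad
K\le\Delta\,v .
\end{align}
Now integrate Eq.~\eqref{eq:split} against $4\pi\cR r^2dr$ up to $r_*$, and
average over $z$. This gives Eq.~\eqref{eq:rate} with
$\xi=4\pi\cR\int_{r_*}^\infty\langle S\rangle r^2dr$.
Equations~\eqref{eq:S} and \eqref{eq:Sbound} turn this into
Eq.~\eqref{eq:xi}.

The first term of Eq.~\eqref{eq:rate} is the usual gain from stacking, and it
grows without bound with the depth. For the populations of Result~\ref{r:map}
with $\Lambda_0\in\cE$, it is absent. Distant events then measure $\Lambda_0$
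ever more precisely, but the evidence for BHs saturates. Discarding events
cannot increase a relative entropy, so the ceiling holds for any selection
function. It can be evaluated as follows.

\begin{result}\label{r:K}
For two types with probabilities $f$ and $1-f$, $K=\Delta^3k(f)$, where
\begin{align}\label{eq:k}
k(f)=\sqrt{\frac{\pi f(1-f)}{8}}\int_{-\infty}^\infty
\frac{\sqrt{u^2+1/4}\,\cos(uL)}{\cosh\pi u}\,du
\end{align}
and $L=\ln[f/(1-f)]$. Moreover,
\begin{align}\label{eq:kbound}
\frac\pi2[f(1-f)]^{3/2}\le k(f)\le\frac{\sqrt\pi}{2}f(1-f).
\end{align}
For any mixture of types whose signals lie on a line, as at leading PN order,
\begin{align}\label{eq:Kbound}
\frac\pi2\,v^{3/2}\le K\le8k(\tfrac12)\,\E|X|^3\le\sqrt\pi\;\E|X|^3 .
\end{align}
\end{result}

For the lower bounds, the best linear estimator of $X$ has mean-square error
$vr^2/(v+r^2)$. Thus $V\ge v^2/(v+r^2)$, whose integral is $\pi v^{3/2}/2$.

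For two types, put $x=\Delta/r$. Let $\phi$ be the standard normal density and
$\phi_\pm(y)=\phi(y\mp x/2)$. The mean posterior variance is
\begin{align}
v-V&=\Delta^2f(1-f)\int\frac{\phi_+\phi_-\,dy}{f\phi_++(1-f)\phi_-}
\label{eq:mmse}\\
&=\frac{\Delta^2}{2}\sqrt{f(1-f)}\;e^{-x^2/8}\!\int
\frac{\phi(y)\,dy}{\cosh[(xy+L)/2]}\nonumber\\
&=\frac{\Delta^2}{2}\sqrt{f(1-f)}\int
\frac{\cos(uL)}{\cosh\pi u}\,e^{-x^2(u^2+1/4)/2}du .\nonumber
\end{align}
The last step uses
${\rm sech}(a/2)=\int e^{iua}\,{\rm sech}(\pi u)\,du$. Subtract this
expression from its value $v$ at $x=0$, and integrate over $r$ using
$\int_0^\infty(1-e^{-a/r^2})dr=\sqrt{\pi a}$. This yields Eq.~\eqref{eq:k}.

The integral in Eq.~\eqref{eq:mmse} is convex in $f$ and symmetric about
$f=1/2$. So $V/v$ is largest there, and $k(f)\le4k(\frac12)f(1-f)$. Since
${\rm sech}\,\pi u$ is a probability density with variance $1/4$, Jensen's
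inequality in Eq.~\eqref{eq:k} gives $k(\frac12)\le\sqrt\pi/8$. This proves
Eq.~\eqref{eq:kbound}.

For two types,
$\E|X|^3=\Delta^3f(1-f)[f^2+(1-f)^2]\ge\Delta^3f(1-f)/2$. Hence
$K\le8k(\frac12)\E|X|^3$, with equality at $f=1/2$. Any zero-mean distribution
on finitely many points of a line is a mixture of zero-mean distributions on
at most two points. By Eq.~\eqref{eq:S} and the convexity of relative entropy,
$K$ is convex under such mixing. This proves Eq.~\eqref{eq:Kbound}.

Both terms of the rate can vanish. An example is a catalog of equal-mass BH-NS
binaries with $\Lambda=2\Lambda_0$. A spread of masses rules this out, even if
there are no NS-NS binaries to compare with.

\begin{result}\label{r:pos}
Suppose $(m_1,m_2)$ has a joint density, and BHs occur with positive
probability. Suppose also that $\tilde\Lambda$ is measurable, in the sense that
$c_1g_1+c_2g_2=0$ implies $c_1w_1+c_2w_2=0$. Then $\gamma>0$, even for
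$\cE=\cE_{\rm all}$.
\end{result}

Assume $\gamma=0$. Then both terms of Eq.~\eqref{eq:split} contribute nothing,
so $A=0$ and $X=0$ almost surely. By Helly's selection theorem, a minimizing
sequence for $A$ has a subsequence that converges pointwise to some
$\Lambda_0\in\cE_{\rm all}$. Therefore $t=t_{\Lambda_0}$ almost surely, and
$\sum_aw_ab_a\Lambda(m_a)=\sum_aw_a\Lambda_0(m_a)$.

The right side is positive, which excludes BH-BH binaries. If type $(1,0)$ has
positive probability, then on a set $U$ of positive area in the mass plane
\begin{align}
F(m_1,m_2)\equiv\frac{m_2+12m_1}{m_1+12m_2}
=\frac{m_1^4[\Lambda(m_1)-\Lambda_0(m_1)]}{m_2^4\,\Lambda_0(m_2)} .
\end{align}
The last expression is a function of $m_1$ times a function of $m_2$. So every
rectangle with all four corners in $U$ satisfies
\begin{align}
F(x,y)F(x',y')=F(x,y')F(x',y).
\end{align}
Applying the Cauchy-Schwarz inequality twice shows that these rectangles fill
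a positive volume in $(x,x',y,y')$. Since $F$ is rational, the relation must
then hold identically. But at $(x,x',y,y')=(2,4,1,2)$ it reads
$(25/14)^2=49/16$, which is false. Type $(0,1)$ is excluded in the same way.
This contradicts the presence of BHs.

\section{Prospects for GW detection}
\label{sec:gw}

We now show that $\gamma$ is both a limit on every analysis and achievable.
Consider tests whose false alarm probability is at most $\alpha$ for every
$\Lambda_0\in\cE$. Let $T(\alpha,\beta)$ be the shortest time in which such a
test can detect the BHs with probability $\beta$, where $\alpha<\beta<1$.

To construct a test, list all trial populations $l=1,2,\dots$ whose $f_j(z)$
and $\Lambda(m)$ are step functions on dyadic grids with positive rational
values. Let $P_l$ be the corresponding density of $Y$ given $(z,r)$. We use
$P$ and $Q_{\Lambda_0}$ also for the true and null conditional densities.
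Define
\begin{align}\label{eq:B}
\cB=\frac{\sum_l2^{-l}\prod_iP_l(Y_i|z_i,r_i)}
{\sup_{\Lambda_0\in\cE}\prod_iQ_{\Lambda_0}(Y_i|z_i,r_i)},
\end{align}
where $i$ runs over the events. For $\cE=\cE_{\rm all}$, the denominator is a
least-squares fit of a non-increasing curve. The statistic uses no knowledge
of the true EOS, the BH fraction or the mass distribution.

\begin{result}\label{r:test}
If there are no BHs and the EOS is in $\cE$, the probability that $\cB$ ever
reaches $1/\alpha$ is at most $\alpha$. For every population,
$T^{-1}\ln\cB\to\gamma$ almost surely. If $\gamma>0$, then
\begin{align}\label{eq:lower}
T(\alpha,\beta)\ge\frac1\gamma\Big[\beta\ln\frac\beta\alpha
+(1-\beta)\ln\frac{1-\beta}{1-\alpha}\Big],
\end{align}
and for each fixed $\beta$,
\begin{align}\label{eq:sharp}
\lim_{\alpha\to0}\frac{T(\alpha,\beta)}{\ln(1/\alpha)}=\frac1\gamma .
\end{align}
The test $\cB\ge1/\alpha$ attains this limit.
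\end{result}

We begin with the false alarms. If $\Lambda_0$ is the true curve, replacing
the supremum in Eq.~\eqref{eq:B} by its value at $\Lambda_0$ can only increase
$\cB$. The resulting ratio is a non-negative martingale of mean one in the
number of events. By Ville's maximal inequality, it reaches $1/\alpha$ with
probability at most $\alpha$.

For the growth rate, divide the numerator and denominator of $\cB$ by
$\prod_iP(Y_i|z_i,r_i)$. The numerator becomes a non-negative martingale under
$P$, so it is almost surely bounded. Keeping only its $l$th term shows that
its logarithm per event is asymptotically at least $-D(P\|P_l)$, averaged over
$z$ and $r$. Revealing the type bounds this average by
\begin{align}
\Big\langle\sum_jf_j\Big[\ln\frac{f_j}{f_j^{(l)}}
+\frac{3}{2r_*^2}\big|t_j-t_j^{(l)}\big|^2\Big]\Big\rangle ,
\end{align}
where $t_j$ is the signal of type $j$ and we used $\E r^{-2}=3/r_*^2$. Choose
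step functions that approximate $\Lambda$ and $(1-\zeta)f_j+\zeta/4$ in mean
square, the latter staying above $\zeta/8$. In the limit the bound is at most
$-\ln(1-\zeta)$, which is arbitrarily small. So the numerator has zero
exponential rate.

For the denominator we need the law of large numbers uniformly in $\Lambda_0$.
For any probability measure and any $\zeta>0$, a class of uniformly bounded
monotone functions is covered by finitely many brackets
$\Lambda^-\le\Lambda_0\le\Lambda^+$ whose mean width is below $\zeta$
\citep[Theorem 2.7.5]{vdv}. Apply this to the average of the distributions of
$m_1$ and $m_2$. Within one bracket, $\ln Q_{\Lambda_0}$ varies by at most a
constant times
\begin{align}
r^{-2}(1+|n|)\sum_a[\Lambda^+(m_a)-\Lambda^-(m_a)],
\end{align}
whose mean is $O(\zeta)$. The ordinary law of large numbers, applied to one
curve and to this envelope in each bracket, gives uniform convergence. The
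logarithm of the denominator is therefore $-\gamma T+o(T)$, and
$T^{-1}\ln\cB\to\gamma$. In particular, a time
$(1+\zeta)\gamma^{-1}\ln(1/\alpha)$ suffices for small $\alpha$.

Equation~\eqref{eq:lower} holds because reducing the catalog to the outcome of
a test cannot increase the relative entropy. To complete
Eq.~\eqref{eq:sharp}, choose $\Lambda_0\in\cE$ with
$D(P\|Q_{\Lambda_0})<(\gamma+\zeta)T$, and let $\ell$ be the log likelihood
ratio of the catalog between $P$ and $Q_{\Lambda_0}$. Any test satisfies
\begin{align}
\beta\le\alpha\,e^{(\gamma+\zeta)T}+P[\ell>(\gamma+\zeta)T].
\end{align}
Take $T=\ln(1/\alpha)/(\gamma+2\zeta)$ and let $\alpha\to0$. Both terms
vanish, the second by the law of large numbers. This time is therefore too
short, which proves Eq.~\eqref{eq:sharp}.

The scaling with tidal amplitude holds at fixed significance as well. Suppose
$A=0$ and $\gamma_c>0$, and multiply all deformabilities, including those in
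$\cE$, by $\epsilon\le1$. Since $K$ scales as $\epsilon^3$,
Eq.~\eqref{eq:lower} requires a time of at least a constant times
$\epsilon^{-3}$. Conversely, take the events with $r<\epsilon r_*$ during a
time $T/\epsilon^3$, and divide their $Y$ and $r$ by $\epsilon$. They have the
same distribution as the original catalog, so a time of this order suffices.
Thus $T(\alpha,\beta)\asymp\epsilon^{-3}$. This lies between the
$\epsilon^{-2}$ law for stacking a mean and the $\epsilon^{-4}$ law for
detecting a variance with equally loud events \citep{isi22}.

As an illustration, take equal masses, $\Lambda=400$, and a fraction $f$ of
BH-NS binaries, the rest being NS-NS. Then $\tilde\Lambda$ is 200 or 400, and
$\Lambda_0=400(1-f/2)$, which we suppose is viable. Let $r$ be the effective
distance, so that $|g|$ is the same for all events. Suppose the error on
$\tilde\Lambda$ is 200 at SNR 33, roughly as for GW170817 \citep{properties}.
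It is then 550 at a threshold SNR of 12, so $r_*/\Delta=2.75$. With
$N=4\pi\cR r_*^3T/3$ expected detections,
\begin{align}
\gamma_cT=N\,k(f)\,(\Delta/r_*)^3\approx N\,k(f)/20.8 .
\end{align}
For a $3\sigma$ claim ($\alpha=1.35\times10^{-3}$) with $\beta=0.9$, the
bracket in Eq.~\eqref{eq:lower} is 5.62. By Eq.~\eqref{eq:kbound}, every
analysis needs
\begin{align}
N>\frac{130}{f(1-f)},
\end{align}
or more than 800 detections for $f=0.2$.\footnote{The smaller numbers of
\citet{chen} refer to lower confidence, and to masses extending down to
$0.5\,M_\odot$, where $\Delta$ is far larger.}

For $f=1/2$, Eqs.~\eqref{eq:xi} and \eqref{eq:kbound} show that each factor of
$e$ in $1/\alpha$ asymptotically costs between 93 and 117 detections. Making
the catalog infinitely deep would raise $\gamma$ by less than 10\%. Exact
knowledge of the EOS instead gives $A=f^2\Delta^2$, which raises $\gamma$ by a
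factor of at least $1+4.6f/(1-f)$. Forecasts that fix the EOS overestimate the
evidence rate by this much in this example.

\section{Uncertainty in the source parameters}
\label{sec:strain}

So far the waveform has been linear in the tides and the masses known. We now
show that $\gamma_c$ is the exact weak-tide limit without either
simplification.

Suppose that only the whitened strain, a finite-dimensional vector
\begin{align}
d=h(\theta,\epsilon\lambda_j)/r+n,\qquad
\lambda_j=\big(b_1\Lambda(m_1),\,b_2\Lambda(m_2)\big),
\end{align}
is observed. Here $\theta$ comprises all non-tidal parameters except $r$, and
takes the place of $z$. We assume that $h$, $f_j$ and the true $\Lambda$ are
smooth, and that $\theta$ has a smooth density $\nu$ of compact support. We
also assume that $(\theta,r)\mapsto h(\theta,0)/r$ is an embedding for
$\theta$ in a neighborhood of this support. That is, the non-tidal parameters
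are identifiable and their Fisher matrix is non-singular. Then
$g_a=\Pi\,\partial h/\partial\Lambda_a$, where $\Pi$ projects orthogonally to
$h$ and $\partial_\theta h$.

Let $\gamma_\epsilon$ be the evidence rate for these data against the null
curves $\epsilon\Lambda_0$, $\Lambda_0\in\cE$, with $\theta$ and $r$
marginalized under both hypotheses.

\begin{result}\label{r:strain}
For the populations of Result~\ref{r:map} with $\Lambda_0\in\cE$, and for
every $r_*$,
\begin{align}\label{eq:strain}
\lim_{\epsilon\to0}\epsilon^{-3}\gamma_\epsilon=\gamma_c .
\end{align}
\end{result}

For the upper bound we give the observer extra information, which cannot
decrease the relative entropy. Put $u=(\theta,\ln r)$, with density
$\mu\propto\nu r^3$, and write $s(u,\lambda)=h(\theta,\lambda)/r$. Put
$\bar\lambda=\sum_jf_j\lambda_j=(\Lambda_0(m_1),\Lambda_0(m_2))$ and
$x_j=\lambda_j-\bar\lambda$. Under the null hypothesis with this $\Lambda_0$
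we reveal $u'=u$. For the true population we reveal
\begin{align}
u'=u+\epsilon\,\chi(r)\,C(\theta)\,x_j .
\end{align}
Here $C$ is a smooth matrix with compact support in the region $\nu>0$. The
smooth cutoff $\chi$ equals one for $r<r_*/2$ and vanishes near $r_*$.

For small $\epsilon$ these maps are diffeomorphisms. The joint density of $u'$
and $j$ is, uniformly,
\begin{align}
\mu f_j-\epsilon\,\nabla_u\!\cdot(\mu\,\chi\,C f_jx_j)+O(\epsilon^2)\,\mu .
\end{align}
Since $\sum_jf_jx_j=0$, the density of $u'$ is $\mu[1+O(\epsilon^2)]$. So $u'$
itself contributes $O(\epsilon^4)$ to the relative entropy.

Given $u'$, the types have probabilities $f_j+O(\epsilon)$. Taylor expansion
about $u'$ gives their signals as
\begin{align}
s(u',\epsilon\bar\lambda)+\frac{\epsilon Gx_j+O(\epsilon^2)}{r'},\quad
G=\partial_\lambda h-\chi\,r'(\partial_us)\,C .
\end{align}
The first term is the null signal. The numerator of the second has mean
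$O(\epsilon^2)$. By Eq.~\eqref{eq:split}, this mean contributes
$O(\epsilon^4)/r'^2$, which integrates over the volume to $O(\epsilon^4)$.

In the scatter term put $r'=\epsilon y$. At fixed $y$ it converges to $S(y)$
for the scatter $Gx_j$ with $\chi=1$. By Eq.~\eqref{eq:Sbound}, which holds in
any dimension, it is bounded by a constant times $\min(y^{-2},y^{-4})$.
Dominated convergence gives
\begin{align}
\limsup_{\epsilon\to0}\epsilon^{-3}\gamma_\epsilon
\le\frac{4\pi}{3}\cR\,\big\langle K[Gx_j]\big\rangle .
\end{align}
Take $C$ to be the least-squares matrix for which $G=\Pi\,\partial_\lambda h$,
multiplied by a cutoff in $\theta$. Then $Gx_j=X$ except on a set of
arbitrarily small probability, on which $K$ stays bounded. The upper limit is
therefore at most $\gamma_c$.

For the lower bound we use the variational inequality
\begin{align}\label{eq:var}
D(P\|Q)\ge\E_P\Phi-\E_Q(e^\Phi-1),
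\end{align}
valid for bounded $\Phi$. The supremum of its right side over continuous
$\Phi$ of compact support is the relative entropy. Along any sequence
$\epsilon\to0$, choose null curves that come within $\epsilon^4$ of the
infimum defining $\gamma_\epsilon$. By Helly's theorem, we may assume that
they converge pointwise to a curve $\Lambda_\infty$.

Let $(\hat\theta,\hat r)$ be the least-squares fit of the tide-free signal to
$d$, with $\hat\theta$ confined to a compact neighborhood of the support of
$\nu$. Let $\hat d$ be the residual. Take $\Phi$ to be a continuous function
of $(\hat\theta,\hat r/\epsilon,\hat d)$ with compact support. At fixed
$\theta$, $n$, type and $y=r/\epsilon$,
\begin{align}
\epsilon d=h(\theta,0)/y+\epsilon\,[(\partial_\lambda h)\lambda_j/y+n]
+o(\epsilon).
\end{align}
Near an embedded manifold the nearest-point map is smooth, and its derivative
on the manifold is the tangential projection. Hence
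\begin{align}
(\hat\theta,\hat r/\epsilon,\hat d)\to(\theta,\;y,\;t/y+\Pi n).
\end{align}
The same holds under the null hypothesis with $t_{\Lambda_\infty}$ in place of
$t$.

A non-zero $\Phi$ requires $|d|\ge c/\epsilon$ for some $c>0$. For $y$ above a
sufficiently large $y_0$, this forces $|n|\ge c/2\epsilon$, which has
probability $o(\epsilon^3)$. For $y<y_0$ the event rate is
$4\pi\cR\epsilon^3y^2dy$, and bounded convergence applies. So
$\epsilon^{-3}$ times the rate given by the right side of Eq.~\eqref{eq:var}
tends to the same expression for the model \eqref{eq:model} at infinite depth.
The additional components of $\Pi n$ are pure noise under both hypotheses.

Taking the supremum over $\Phi$ gives the relative entropy rate of that model
against $\Lambda_\infty$. By Eqs.~\eqref{eq:split} and \eqref{eq:S}, this is
at least $\gamma_c$, which proves Eq.~\eqref{eq:strain}. The argument for
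Eq.~\eqref{eq:lower} applies to any data, so that bound holds for the strain
with $\gamma_\epsilon$ in place of $\gamma$.

\section{Multi-messenger detection}

We return to the model of Section~\ref{sec:model}. Outside information can
help in two ways. The first is to shrink $\cE$, for example through X-ray
radius measurements. By Eq.~\eqref{eq:rate}, this leaves $\gamma$ unchanged
for the populations of Result~\ref{r:map} until the curve $(1-p)\Lambda$ is
excluded. In the example of Section~\ref{sec:deg}, that means resolving a
radius difference of 0.24 km.

The second is to observe the mergers themselves. \citet{yang} argued that
counterparts are too poorly understood to classify an individual binary. To
detect LMBHs in a population, however, no such understanding is needed.

Let $W$ be any bounded observable, such as a flag for a bright kilonova.
Suppose it is recorded for all events out to $r_*$, and that, given $z$ and
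the type, it is independent of the distance and the GW noise. Add $W$ to the
labels. The null hypothesis allows it any distribution, but requires the tide
to be independent of it at fixed $z$.

\begin{result}
With $W$ included, Results~\ref{r:rate} and \ref{r:test} hold with $A$
replaced by
\begin{align}\label{eq:tag}
A+\big\langle|\E[t\,|\,z,W]-\bar t(z)|^2\big\rangle ,
\end{align}
and with the scatter taken at fixed $(z,W)$. If the added term is non-zero,
$\gamma$ grows linearly with $r_*$ for every $\cE$.
\end{result}

This follows because $\E[t|z,W]-\bar t$ has zero mean at fixed $z$. It is
therefore orthogonal to $\bar t-t_{\Lambda_0}$ for every $\Lambda_0$.

For example, suppose a flag is raised with probability $\eta_1$ for BH-NS
mergers and $\eta_0$ for NS-NS mergers. With
$\bar\eta=f\eta_1+(1-f)\eta_0$, the added term is
\begin{align}
\Big\langle\Delta^2\,\frac{f^2(1-f)^2(\eta_1-\eta_0)^2}
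{\bar\eta(1-\bar\eta)}\Big\rangle .
\end{align}
The statistic $\cB$ collects this evidence without being told $\eta_0$,
$\eta_1$, or which of them is larger. In effect it compares the stacked tides
of flagged and unflagged events with the same masses. Host galaxy properties
can be used in the same way.

\section{Conclusion}

A catalog whose masses have a joint density does break the degeneracy between
BH-NS and NS-NS inspirals, with no assumption on the EOS beyond a
non-increasing $\Lambda(m)$. The time needed at high significance is
$\ln(1/\alpha)/\gamma$, with $\gamma$ given by Eq.~\eqref{eq:rate}. When the
chance of being a BH depends only on an object's own mass, stacking measures
the product $(1-p)\Lambda$. As long as that product is a viable EOS, all of
the evidence comes from scatter among nearby events, and its rate cannot
exceed $4\pi\cR\langle K\rangle/3$. Doubling the distance to which tides can
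be measured raises this ceiling eightfold, whereas detecting more distant
mergers leaves it unchanged.

These statements concern inspiral tides in Gaussian noise, with an accurate
waveform model and Euclidean source counts. The optimality of $\cB$ is
asymptotic and was proved in the linear-signal model. The strain result is a
weak-tide limit, so our numerical example is only indicative for stars whose
tidal phase reaches several radians. Twin stars, for which $\Lambda(m)$ is
multivalued, would also produce scatter and would have to be considered after
a detection. Tidal disruption and post-merger signals carry further
information that we have not included.

\end{document}
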